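\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{P}^1}

\begin{document}

\title{The Steenrod problem via invariant quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Andersen--Grodal which
determines the polynomial $R$--algebras on finitely many even degree
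generators that are cohomology rings of spaces. From the theory of
$p$--compact groups we use only the basic theorem on the maximal torus
and its Weyl group. The unwanted Weyl groups are then excluded by
applying one Steenrod operation to a quadratic form in two variables.
The changes of coefficients are also made more elementary, and as a
result the theorem holds for every commutative ring $R$.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod's problem \cite{steenrod} is to decide which graded polynomial
algebras are cohomology rings of spaces. It was solved by
Andersen--Grodal \cite{AG08}, and the purpose of this paper is to give a
simpler proof of their result. Over the integers it reads as follows.

\begin{thm} \label{mainZ}
A finitely generated polynomial ring which is the integral cohomology
ring of a space is isomorphic to the cohomology ring of a finite product
of spaces $\CP^\infty$, $B\SU(n)$, and $B\Sp(n)$.
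\end{thm}

We recall some history. Sullivan \cite{sullivan} and Clark--Ewing
\cite{CE74} built examples over $\F_p$ out of $p$--adic reflection
groups, and Wilkerson \cite{wilkerson77}, Adams--Wilkerson \cite{AW80},
and Dwyer--Miller--Wilkerson \cite{DMW92} obtained results in the
converse direction. Aguad\'e \cite{aguade81} proved Theorem~\ref{mainZ}
for generators of distinct degrees. After Dwyer--Wilkerson \cite{DW94}
had introduced $p$--compact groups, Notbohm \cite{notbohm99} settled the
problem over $\F_p$ for odd $p$. The general answer is
\cite[Thm.~1.2]{AG08}. It can also be deduced from the classification of
$p$--compact groups \cite{AGMV08,AG09} (see \cite{grodal}), but the proof
in \cite{AG08} is the simplest earlier one that we know of.

Call a graded algebra \emph{even polynomial} if it is a polynomial
algebra on finitely many generators of positive even degrees. The
multiset of these degrees is its \emph{type}. We prove the following
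statement, which for $R$ Noetherian of finite Krull dimension is the
theorem of Andersen--Grodal.

\begin{thm} \label{mainthm}
Let $R\neq 0$ be a commutative ring. An even polynomial $R$--algebra is
isomorphic to $H^*(Y;R)$ for some space $Y$ if and only if, for every
prime $p$ that is not invertible in $R$, its type is a multiset union of
rows of Tables~\ref{lie}--\ref{sporadic} that occur at $p$.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|c|c}
\text{Group} & \text{Degrees} & \text{Primes}\\ \hline
S^1 & 2 & \text{all}\\
\SU(n) & 4,6,\ldots,2n & \text{all}\\
\Sp(n) & 4,8,\ldots,4n & \text{all}\\
\Spin(2n),\ n\geq 4 & 4,8,\ldots,4(n-1),\ 2n & p\geq 3\\
G_2 & 4,12 & p\geq 3\\
F_4 & 4,12,16,24 & p\geq 5\\
E_6 & 4,10,12,16,18,24 & p\geq 5\\
E_7 & 4,12,16,20,24,28,36 & p\geq 5\\
E_8 & 4,16,24,28,36,40,48,60 & p\geq 7
\end{array}
\]
\caption{Compact Lie groups}\label{lie}
\end{table}

\begin{table}[ht]
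\[
\begin{array}{c|c|c}
W & \text{Degrees} & \text{Primes}\\ \hline
G(m,r,n),\ n\geq2,\ m\geq3,\ r\mid m
  & 2m,4m,\ldots,2(n-1)m,\ 2mn/r & 1\ (m)\\
D_{2m},\ m\geq5,\ m\neq6 & 4,\ 2m & \pm1\ (m)\\
C_m,\ m\geq3 & 2m & 1\ (m)
\end{array}
\]
\caption{Exotic families; $a\ (m)$ stands for $p\equiv a \bmod m$}
\label{families}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|c|c||c|c|c}
W & \text{Degrees} & \text{Primes} &
W & \text{Degrees} & \text{Primes}\\ \hline
G_8 & 16,24 & 1\ (4) & G_{23} & 4,12,20 & 1,4\ (5)\\
G_9 & 16,48 & 1\ (8) & G_{24} & 8,12,28 & 1,2,4\ (7),\ p\neq2\\
G_{12} & 12,16 & 1,3\ (8) & G_{29} & 8,16,24,40 & 1\ (4)\\
G_{14} & 12,48 & 1,19\ (24) & G_{30} & 4,24,40,60 & 1,4\ (5)\\
G_{16} & 40,60 & 1\ (5) & G_{31} & 16,24,40,48 & 1\ (4)\\
G_{17} & 40,120 & 1\ (20) & G_{32} & 24,36,48,60 & 1\ (3)\\
G_{20} & 24,60 & 1,4\ (15) & G_{33} & 8,12,20,24,36 & 1\ (3)\\
G_{21} & 24,120 & 1,49\ (60) & G_{34} & 12,24,36,48,60,84 & 1\ (3)\\
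G_{22} & 24,40 & 1,9\ (20) & & &
\end{array}
\]
\caption{Exotic sporadic groups}\label{sporadic}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
W & \text{Degrees} & \text{Primes} & \text{Same degrees as}\\ \hline
G_4 & 8,12 & 1\ (3) & G(6,3,2)\\
G_5 & 12,24 & 1\ (3) & G(6,1,2)\\
G_6 & 8,24 & 1\ (12) & C_4\times C_{12}\\
G_7 & 24,24 & 1\ (12) & C_{12}\times C_{12}\\
G_{10} & 24,48 & 1\ (12) & G(12,1,2)\\
G_{11} & 48,48 & 1\ (24) & C_{24}\times C_{24}\\
G_{13} & 16,24 & 1\ (8) & G_8\\
G_{15} & 24,48 & 1\ (24) & G(12,1,2)\\
G_{18} & 60,120 & 1\ (15) & G(30,1,2)\\
G_{19} & 120,120 & 1\ (60) & C_{60}\times C_{60}\\
G_{25} & 12,18,24 & 1\ (3) & G(6,2,3)\\
G_{26} & 12,24,36 & 1\ (3) & G(6,1,3)\\
G_{27} & 12,24,60 & 1,4\ (15) & C_6\times G_{20}
\end{array}
\]
\caption{Redundant groups, with the substitutes given in \cite{AG08}}
\label{redundant}
\end{table}

The tables come from the list of irreducible $\Q_p$--reflection groups,
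recalled in Theorem~\ref{list} below. The groups in Table~\ref{redundant}
add no new types, since at their primes the substitutes in the last
column also occur. Apart from these, the members of the list which are
missing from Tables~\ref{lie}--\ref{sporadic} are $G_{24}$ at $p=2$ and
the Weyl groups of
\begin{equation}\label{bad}
\begin{array}{ll}
\Spin(2n)\ (n\geq4),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8 & \text{at } p=2,\\
F_4,\ E_6,\ E_7,\ E_8 & \text{at } p=3,\\
E_8 & \text{at } p=5.
\end{array}
\end{equation}
A space with even polynomial $\F_p$--cohomology determines a reflection
group $W$ acting on a $\Z_p$--lattice, and the main task is to show that
none of the missing groups is a factor of $W$. The difficulty is that the
lattice need not split along the factors.

\medskip
We keep the three steps of \cite{AG08}, one to a section, and replace the
argument in each. In Section~\ref{down} we pass from $R$ to $\F_p$ by a
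short computation with cochains. This takes the place of the theory of
finitistic flat dimension, and removes the hypotheses on $R$. In
Section~\ref{up} we assemble spaces given at different primes over a
product of integral Eilenberg--Mac\,Lane spaces. No rationalization is
needed, and the fundamental classes are the polynomial generators.

The main simplification is in Section~\ref{key}. To exclude the missing
groups, \cite{AG08} uses the classification of $\Z_p$--root data, the
product splitting theorem for $p$--compact groups, the formula for the
component group of a centralizer, the theorem that Lannes' $T$--functor
preserves polynomial algebras, and theorems of Borel and Steinberg which
relate torsion to centralizers. We use none of these. Instead we observe
that each group in \eqref{bad} has only one degree $\leq 2p+2$, namely
$4$. We construct an integral $W$--invariant quadratic form that
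restricts to $x^2-xy+y^2$ or $x^2+y^2$ on a plane in the given factor. On
that plane the first Steenrod operation must send the form to a
polynomial in itself, and it visibly does not. The group $G_{24}$ is
excluded by a lemma needed for the construction.

Some of the ideas have precedents. Detecting torsion in a Lie group by a
Steenrod operation on the lowest class goes back to Borel
\cite{borel54}. The use of Steenrod operations on separable field
extensions in Lemma~\ref{galois} comes from \cite{wilkerson77,AW80}, and
the conclusion of that lemma has the form found by Wilkerson and Neusel
for inseparable extensions; see \cite{neusel}. For odd $p$,
Proposition~\ref{keyprop} and Lemma~\ref{summand} are known from
Notbohm's case-by-case determination of the polynomial invariant rings
over $\Z_p$ \cite{notbohm-inv} (see also \cite[\S12]{AGMV08}). We do not
rely on these results.

\medskip
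\noindent\emph{Notation and recollections:}
Cohomology is singular, so spaces may be replaced by weakly equivalent
CW--complexes. Polynomial generators always have positive degree. A
\emph{$\Z_p$--reflection group} $(W,L)$ consists of a free $\Z_p$--module
$L$ of finite rank and a finite group $W\leq\GL(L)$ generated by
\emph{reflections}, that is, elements $s$ with $1-s$ of rank one. We
write $\Z_p[L]$ for the symmetric algebra on the dual of $L$, with linear
forms in degree $2$. Thus $\Z_p[L]=H^*(K(L,2);\Z_p)$.

Put $V=L\otimes\Q$. By Maschke's theorem,
$V=V^W\oplus V_1\oplus\cdots\oplus V_t$ and
$W=W_1\times\cdots\times W_t$, where the \emph{factor} $W_i$ acts on
$V_i$ as an irreducible reflection group and acts trivially on the other
summands. The algebra $\Q_p[V]^W$ is even polynomial, and its type is
called the \emph{degrees} of $W$. It consists of the degrees of the
factors and $\dim V^W$ copies of $2$.

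Beyond standard algebra and homotopy theory we quote three results, all
of which are also used in \cite{AG08}.

\begin{thm}[Dwyer--Wilkerson {\cite[Thms.~8.13 and 9.7]{DW94}}]
\label{torus}
Let $B$ be a simply connected $p$--complete space with
$H^*(\Omega B;\F_p)$ finite. There are a $\Z_p$--reflection group $(W,L)$
and a map $K(L,2)\to B$ whose homotopy fiber has finite
$\F_p$--cohomology and which induces an isomorphism
$H^*(B;\Z_p)\otimes\Q\cong\Q_p[V]^W$.
\end{thm}

\begin{thm}[Shephard--Todd, Clark--Ewing {\cite{ST54,CE74,DMW92}}]
\label{list}
Every nontrivial irreducible $\Q_p$--reflection group is one of the
following: the Weyl group of a simple group in Table~\ref{lie} in its
usual representation, with no condition on $p$; a group occurring at $p$
in Tables~\ref{families}--\ref{redundant}; or $G_{24}$, with $p=2$. The
degrees are as tabulated.
\end{thm}

The full list is reproduced in \cite[Table~1]{grodal}, with halved
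degrees.

\begin{thm} \label{examples}
If a row of Tables~\ref{lie}--\ref{sporadic} occurs at $p$, then some
space has even polynomial $\F_p$--cohomology with the degrees in that
row.
\end{thm}

For Table~\ref{lie} the space is the classifying space of the group, by
Borel \cite[Thm.~2.5]{borel61}. If $p\nmid|W|$ it is the Borel
construction $K(L,2)_{hW}$ \cite{sullivan,CE74}. This leaves the groups
$G(m,r,n)$ \cite{quillen,notbohm98} and the pairs $(G_{12},3)$,
$(G_{29},5)$, $(G_{31},5)$, $(G_{34},7)$ \cite{zabrodsky,aguade89}.

\section{From $R$ to $\F_p$ and $\Z_p$} \label{down}

In this section we reduce the necessity of the conditions in
Theorem~\ref{mainthm} to a question at a single prime.

\begin{prop} \label{reduce}
Let $R$ be a commutative ring in which the prime $p$ is not invertible.
If $H^*(Y;R)$ is even polynomial, then $H^*(Y;\F_p)$ is even polynomial
of the same type.
\end{prop}

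Since $Y$ need not have finite type, we need a substitute for the
universal coefficient theorem.

\begin{lemma} \label{uct}
Suppose that $R/p\neq0$ and that each $H^n(Y;R)$ is a finitely generated
free $R$--module. Then each $H^n(Y;\F_p)$ is finite, and the natural
algebra maps
\[
H^*(Y;R)/p\longrightarrow H^*(Y;R/p)\longleftarrow
H^*(Y;\F_p)\otimes_{\F_p}R/p
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Let $(C_*,\partial)$ be the integral singular complex of $Y$. Cochains
have values in $R$ unless we say otherwise. Put $I=\{r\in R: pr=0\}$.
Given $n$, choose cocycles $c_i$ representing a basis of $H^{n+1}(Y;R)$.

\emph{The left map is onto.} Let $z$ be an $n$--cochain which is a
cocycle modulo $p$. On the free abelian group $\partial C_{n+1}$ it takes
values in $pR$, so there it equals $pz'$ for some homomorphism
$z'\colon\partial C_{n+1}\to R$. Then $u=z'\partial$ is a cocycle with
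$pu=\delta z$. Its class is killed by $p$, so $u=\sum r_ic_i+\delta v$
with $r_i\in I$. Hence $\delta z=p\,\delta v$, and $z-pv$ is a cocycle
congruent to $z$.

\emph{The right map is an isomorphism.} For every $\F_p$--vector space
$M$ we have $H^n(Y;M)=\Hom(H_n(Y;\F_p),M)$. For $M=R/p$ this is a
finitely generated module over the nonzero ring $R/p$, by the first step.
So $H_n(Y;\F_p)$ is finite, and $H^n(Y;M)=H^n(Y;\F_p)\otimes M$ for all
$n$ and $M$.

\emph{The left map is injective.} By the second step,
$H^{n+1}(Y;I)=H^{n+1}(Y;R/p)\otimes_RI$. By the first step, every
$I$--valued $(n+1)$--cocycle therefore has the form
$\sum r_ic_i+\delta w$, where $r_i\in I$ and $w$ is $I$--valued. Now let
$c$ be an $n$--cocycle which is a coboundary modulo $p$, say
$c=pz+\delta v$. Then $\delta z$ is $I$--valued, so
$\delta z=\sum r_ic_i+\delta w$ as above. As the classes $[c_i]$ form a
basis, all $r_i$ vanish. Thus $z-w$ is a cocycle and $[c]=p[z-w]$.
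\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Put $H=H^*(Y;\F_p)$ and let $k$ be a residue field of $R/p$. By
Lemma~\ref{uct}, $H\otimes k$ is a polynomial $k$--algebra of the given
type. Taking indecomposables commutes with field extension, so $H$ is a
quotient of the polynomial $\F_p$--algebra of that type. The two algebras
have the same dimension in each degree, and hence are isomorphic.
\end{proof}

We also record the standard consequences for the $p$--completion.

\begin{lemma} \label{complete}
Suppose that $H^*(Y;\F_p)$ is even polynomial, and let $B$ be the
$p$--completion of $Y$. Then $B$ is simply connected and $p$--complete,
each $\pi_j(B)$ is a finitely generated $\Z_p$--module, and
$H^*(\Omega B;\F_p)$ is finite. Moreover $H^*(B;\Z_p)$ is even
polynomial, with $H^*(B;\Z_p)/p=H^*(B;\F_p)=H^*(Y;\F_p)$.
\end{lemma}

\begin{proof}
As $Y$ is connected and $H_1(Y;\F_p)=0$, the space $B$ is simply
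connected and $p$--complete, and has the $\F_p$--cohomology of $Y$
\cite[VII.3.2]{BK}. This cohomology is finite in each degree, so the
claim about $\pi_j(B)$ follows by the usual induction on the Postnikov
tower. The Eilenberg--Moore spectral sequence for $H^*(\Omega B;\F_p)$
starts from a finite exterior algebra. Finally, the groups
$H^j(B;\Z/p^a)$ are finite, and zero for odd $j$, and $H^j(B;\Z_p)$ is
their limit. By the Bockstein sequence $H^j(B;\Z_p)$ is therefore free of
finite rank, with reduction $H^j(B;\F_p)$. By Nakayama's lemma, lifts of
polynomial generators are polynomial generators.
\end{proof}

\section{From $\F_p$ back to $R$} \label{up}

In this section we combine realizations of one type at various primes
into a single space.

\begin{prop} \label{assemble}
Let $R$ be a commutative ring and $\cP$ the set of primes not invertible
in $R$. Suppose that for each $p\in\cP$ there is a space $B_p$ whose
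$\F_p$--cohomology is even polynomial of type $\{2d_1,\ldots,2d_n\}$.
Then there is a space $Y$ with $H^*(Y;R)$ even polynomial of this type.
\end{prop}

Replace $B_p$ by its $p$--completion, so that Lemma~\ref{complete}
applies. Put
\[
K=\prod_iK(\Z,2d_i),\qquad K_p=\prod_iK(\Z_p,2d_i).
\]
The map $K\to K_p$ has $\F_p$--acyclic fiber, because $\Z_p/\Z$ is
uniquely $p$--divisible. It is therefore an isomorphism on cohomology
with coefficients in $\F_p$ or $\Z_p$. Polynomial generators of
$H^*(B_p;\Z_p)$ define a map $g_p\colon B_p\to K_p$. Let $M_p$ be its
homotopy fiber.

\begin{lemma} \label{fiber}
The space $M_p$ is $2p$--connected, and its homotopy groups are finite
$p$--groups.
\end{lemma}

\begin{proof}
The groups $\pi_j(M_p)=\pi_{j+1}(K_p,B_p)$ are finitely generated
$\Z_p$--modules. In degrees $\leq2p+1$ the algebra $H^*(K;\F_p)$ agrees
with the polynomial algebra on the fundamental classes. So on
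$\F_p$--cohomology $g_p$ is an isomorphism in these degrees, and
$H_j(K_p,B_p;\F_p)=0$ for $j\leq 2p+1$. The relative Hurewicz theorem and
Nakayama's lemma give the connectivity.

Suppose that $\pi_j(M_p)$ is infinite, with $j$ minimal. Take the
Moore--Postnikov factorization $B_p\to E\to K_p$ in which the fiber of
$E\to K_p$ carries the homotopy groups of $M_p$ below degree $j$. This
fiber has finite reduced homology groups, so $E\to K_p$ is an isomorphism
on $H^*(-;\Z_p)\otimes\Q$. The same holds for $g_p$, since
$H^*(K;\Z_p)\otimes\Q$ is polynomial on the fundamental classes. Hence
$H^*(E,B_p;\Z_p)$ is torsion. But the relative Hurewicz theorem gives
$H^{j+1}(E,B_p;\Z_p)=\Hom(\pi_j(M_p),\Z_p)$, which is nonzero and torsion
free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{assemble}]
Let $Y$ be the homotopy pull-back of
\[
K\longrightarrow\prod_{p\in\cP}K_p\longleftarrow\prod_{p\in\cP}B_p .
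\]
The fiber of $Y\to K$ is $\prod M_p$. By Lemma~\ref{fiber} it is simply
connected and each of its homotopy groups is finite. So $Y$ has finitely
generated homology groups, and $Y\to K$ is a rational equivalence. For
$p\in\cP$ the projection to $B_p$ factors as
$Y\to K\times_{K_p}B_p\to B_p$. The first map has fiber
$\prod_{l\neq p}M_l$, and the second has the same fiber as $K\to K_p$.
Both fibers are $\F_p$--acyclic. Thus, if $y_i\in H^{2d_i}(Y;\Z)$ are the
images of the fundamental classes of $K$, the map
\begin{equation}\label{gens}
k[y_1,\ldots,y_n]\longrightarrow H^*(Y;k)
\end{equation}
is an isomorphism for $k=\Q$ and for $k=\F_p$, $p\in\cP$.

These are the residue fields of $\Lambda=\Z[1/l: l\notin\cP]$, where $l$
runs over primes. In particular the cohomology of $Y$ over each of them
is concentrated in even degrees, so the finitely generated
$\Lambda$--modules $H_j(Y;\Lambda)$ are free. It follows that
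$H^*(Y;k)=H^*(Y;\Lambda)\otimes_\Lambda k$ for every $\Lambda$--algebra
$k$. For $k=\Lambda$, \eqref{gens} is then in each degree a map of
finitely generated free modules which is invertible over every residue
field. So it is an isomorphism for $k=\Lambda$, and hence for the
$\Lambda$--algebra $k=R$.
\end{proof}

\section{Reflection groups with polynomial invariants closed under a
Steenrod operation} \label{key}

In this section we exclude the missing groups and prove
Theorem~\ref{mainthm}. For a $\Z_p$--reflection group $(W,L)$ write
$S=\Z_p[L]$ and $A=S^W$. A bar denotes the image in $\bar S=S/p$. Note
that $A\cap pS=pA$, so that $\bar A=A/p$. Let $\St$ be the derivation of
$\bar S$ with $\St x=x^p$ for all linear forms $x$. It commutes with
linear substitutions over $\F_p$. On $\bar S=H^*(K(L,2);\F_p)$ it is the
first reduced power, or $\mathrm{Sq}^2$ if $p=2$. The key result is
purely algebraic.

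\begin{prop} \label{keyprop}
Suppose that $\bar A$ is a polynomial algebra and that
$\St\bar A\subseteq\bar A$. Then no factor of $W$ is the Weyl group of a
group listed for $p$ in \eqref{bad}, and if $p=2$ no factor is $G_{24}$.
\end{prop}

The hypotheses of the proposition are in force in the next three lemmas.
The first identifies the invariants modulo $p$ that lift to $A$. Let $N$
be the kernel of $W\to\GL(L/p)$.

\begin{lemma} \label{galois}
There are a basis $e_1,\ldots,e_n$ of $L$, with coordinates
$x_1,\ldots,x_n$, and an integer $k\geq0$, equal to $0$ for odd $p$, such
that $N$ is the group of all sign changes of $e_1,\ldots,e_k$ and
\[
\bar A=\F_p[x_1^2,\ldots,x_k^2,x_{k+1},\ldots,x_n]^W .
\]
\end{lemma}

\begin{proof}
By Minkowski's lemma, an element of finite order in $\GL(L)$ is trivial
if it is congruent to $1$ modulo $p$ (modulo $4$ if $p=2$). So $N=1$ for
odd $p$. For $p=2$ each $w\in N$ has $w^2\equiv1$ modulo $4$, and hence
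$w^2=1$. The elements $(1+w)/2$ are then commuting idempotent
endomorphisms of $L$. So for every $p$ there is a basis of $L$ on which
$N$ acts diagonally, by characters $\chi_i\colon N\to\{\pm1\}$. The ring
$C=S^N$ is spanned by the invariant monomials.

The group $W/N$ acts faithfully on $\bar C$, since $\bar C$ contains the
$p$th power of every linear form. By Galois theory in characteristic
zero, any $|W/N|+1$ elements of $C$ satisfy a nontrivial linear relation
over $A$. After division by a power of $p$, the relation remains
nontrivial modulo $p$. Hence $[\Frac\bar C:\Frac\bar A]\leq|W/N|$, and so
this extension of fraction fields is Galois with group $W/N$. Since
$\bar C$ is integral over the integrally closed ring $\bar A$, we get
$\bar A=\bar C^W$. This proves the lemma for odd $p$.

Let $p=2$. The derivation $\St$ of $\Frac\bar S$ preserves $\Frac\bar A$.
It therefore preserves the separable extension $\Frac\bar C$, as one sees
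by differentiating minimal polynomials. Suppose that
$\prod_{i\in J}\chi_i=1$ for some set $J$ of indices. Then
$m=\prod_{i\in J}x_i$ lies in $\bar C$, so
\[
\sum_{i\in J}x_i=\St(m)/m\in\Frac\bar C .
\]
That is, $c\sum_{i\in J}x_i\in\bar C$ for some nonzero $c\in\bar C$.
Grade the domain $\bar S$ by the characters of $N$, giving $x_i$ weight
$\chi_i$. As $\bar C$ is the part of trivial weight, we find that
$\chi_i=1$ for all $i\in J$. Thus the nontrivial characters among the
$\chi_i$, say $\chi_1,\ldots,\chi_k$, are independent. So $N$ is the full
group of sign changes of $e_1,\ldots,e_k$, and
$C=\Z_2[x_1^2,\ldots,x_k^2,x_{k+1},\ldots,x_n]$.
\end{proof}

For each reflection $s\in W$ choose a generator $b_s$ of $L\cap(1-s)V$.
Then
\[
s(x)=x-\alpha_s(x)b_s
\]
for a nonzero linear form $\alpha_s\colon L\to\Z_p$. Let $L_0\subseteq L$
be the span of all the $b_s$.

\begin{lemma} \label{summand}
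The submodule $L_0$ is a direct summand of the $\Z_p$--module $L$.
\end{lemma}

\begin{proof}
A linear form $L\to\F_p$ that vanishes on $L_0$ is $W$--invariant. It is
also a combination of $x_{k+1},\ldots,x_n$, because
$e_1,\ldots,e_k\in L_0$. By Lemma~\ref{galois} it lifts to an invariant
linear form $L\to\Z_p$, and such a form vanishes on each $b_s$. So
$\Hom(L/L_0,\Z_p)\to\Hom(L/L_0,\F_p)$ is onto, which means that $L/L_0$
is free.
\end{proof}

We can now construct the quadratic form.

\begin{lemma} \label{form}
Let $W_1$ be a factor of $W$ that is the Weyl group of a root system.
Then there are a quadratic form $Q\in A$ and a reflection $s\in W_1$ with
$Q(b_s)=1$.
\end{lemma}

\begin{proof}
Let $q$ be the usual invariant quadratic form on $V_1$, composed with the
projection $V\to V_1$. For a reflection $s\in W_1$ the vector $b_s$ is a
multiple of a root, so $q(b_s)\neq0$. For all other reflections
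$q(b_s)=0$. Dividing $q$ by a value $q(b_s)$ of least valuation, we may
assume that all $q(b_s)$ lie in $\Z_p$ and that one of them is $1$.

Put $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. Expanding $q(sx)=q(x)$ gives
$\langle b_s,x\rangle=\alpha_s(x)q(b_s)$. Hence
$\langle L_0,L\rangle\subseteq\Z_p$ and $q(L_0)\subseteq\Z_p$. By
Lemma~\ref{summand} there is a projection $\pi\colon L\to L$ with kernel
$L_0$. It satisfies $\pi s=\pi$ for every reflection $s$. Therefore
\[
Q(x)=q(x)-q(\pi x)=q(x-\pi x)+\langle x-\pi x,\pi x\rangle
\]
is $W$--invariant, agrees with $q$ on $L_0$, and is $\Z_p$--valued on
$L$. A quadratic form with values in $\Z_p$ has coefficients in $\Z_p$,
so $Q\in A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{keyprop}]
Suppose first that a factor $W_1$ comes from \eqref{bad}, and take $Q$
and $b=b_s$ as in Lemma~\ref{form}. Up to a scalar, the orbit
$W_1b\subseteq L$ is the set of roots of one length. These form a root
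system of type $A_2$ for $G_2$, of type $D_4$ for $F_4$, and of type
$D_n$ or $E_n$ otherwise. So the orbit contains a vector at an angle of
$120^\circ$ to $b$ and, except for $G_2$, a vector orthogonal to $b$. We
can therefore choose $b'\in W_1b$ so that the form
$g(x,y)=Q(xb+yb')$ is
\[
g=x^2-xy+y^2\quad\text{if }p=2,\qquad
g=x^2+y^2\quad\text{if $p$ is odd}.
\]
By hypothesis $\St\bar Q=\bar F$ for some $F\in A$ of degree $2p+2$. The
polynomial $f(x,y)=F(xb+yb')\in\Z_p[x,y]$ then satisfies
$\bar f=\St\bar g$. By Table~\ref{lie}, the only generator of
$\Q_p[V_1]^{W_1}$ of degree $\leq2p+2$ is the quadratic form $Q|_{V_1}$.
Hence $F|_{V_1}$ is a polynomial in $Q|_{V_1}$, and $f$ is a polynomial
in $g$.

For $p=2$ the form $f$ is cubic, so $f=0$, whereas
$\St\bar g=x^2y+xy^2\neq0$. For odd $p$ we get $f=cg^{(p+1)/2}$ with
$c=f(1,0)\in\Z_p$, and so
\[
2(x^{p+1}+y^{p+1})=\bar c\,(x^2+y^2)^{(p+1)/2}\quad\text{in }\F_p[x,y].
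\]
The coefficient of $x^{p+1}$ gives $\bar c=2$, and that of $x^{p-1}y^2$
gives $\bar c=0$. In both cases we have a contradiction.

Now suppose that $p=2$ and $W_1=G_{24}$, a group of rank $3$ and order
$336$. Its degrees are divisible by $4$, so $-1\in\GL(V_1)$ fixes all its
invariants and hence lies in $W_1$. Let $w\in W_1$ have order $7$. The
irreducible factors of the seventh cyclotomic polynomial over $\Q_2$ are
cubic, so $w$ acts irreducibly on $V_1$. The projection $V\to V_1$ is
therefore $\epsilon=1-\frac17\sum_{i=0}^6w^i$, and it preserves $L$. The
element $-1\in W_1$ acts on $L$ as $1-2\epsilon$, so it belongs to $N$.
By Lemma~\ref{galois}, $V_1$ is spanned by three of $e_1,\ldots,e_k$. The
lines through $e_1,\ldots,e_k$ are the $(-1)$--eigenspaces of the
reflections in the normal subgroup $N$, so $w$ permutes the three of them
that lie in $V_1$. Having order $7$, it preserves each one. This
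contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $H^*(Y;R)$ is even polynomial and that $p$ is not invertible
in $R$. By Proposition~\ref{reduce} and Lemma~\ref{complete}, the
$p$--completion $B$ of $Y$ satisfies the hypotheses of
Theorem~\ref{torus}, and $H=H^*(B;\Z_p)$ is even polynomial of the same
type. We obtain a reflection group $(W,L)$ with this type as its degrees,
and with $H\subseteq A\subseteq H\otimes\Q$.

In the Serre spectral sequence of $K(L,2)\to B$ with coefficients in
$\F_p$, the $E_2$--term is a finitely generated module over the
Noetherian ring $H/p$. So $\bar S$ is a finitely generated
$H/p$--module, and by Nakayama's lemma in each degree $S$ is a finitely
generated $H$--module. Thus $A$ is integral over the integrally closed
ring $H$, and $A=H$. It follows that $H^*(B;\F_p)$ maps isomorphically
onto $\bar A$, which is therefore polynomial and closed under $\St$. By
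Theorem~\ref{list} and Proposition~\ref{keyprop}, every factor of $W$
occurs at $p$ in Tables~\ref{lie}--\ref{redundant}. We replace the
factors from Table~\ref{redundant} by their substitutes, and account for
$V^W$ by copies of the row $S^1$. This writes the type as a union of the
required kind.

Conversely, suppose that the type satisfies the condition. For each prime
$p$ not invertible in $R$, a product of spaces from
Theorem~\ref{examples} realizes it over $\F_p$.
Proposition~\ref{assemble} then realizes it over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainZ}]
A generator $x$ of odd degree would satisfy $2x^2=0$, so the ring is even
polynomial. Apply Theorem~\ref{mainthm}, and note that the only rows
occurring at $p=2$ are $S^1$, $\SU(n)$, and $\Sp(n)$.
\end{proof}

\begin{rem}
For $p=2$ the hypothesis on $\St$ in Proposition~\ref{keyprop} cannot be
dropped. The Weyl group $\Sigma_3\times\{\pm1\}$ of $G_2$ acts on the
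$2$--adic lattice of $\SU(3)$ with the polynomial invariant ring
$\Z_2[c_2,c_3^2]$, where the $c_i$ are the Chern classes. Here
$\St\bar c_2=\bar c_3\notin\bar A$.
\end{rem}

\end{document}
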